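\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\cc}{{\mathcal C}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\cg}{{\mathcal G}}
\newcommand{\ci}{{\mathcal I}}
\newcommand{\cj}{{\mathcal J}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\e}{\mathrm{e}}

\title[Maximum entropy copula: a short proof]{A short proof for the maximum entropy copula with given diagonal section}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{copula, entropy, diagonal section, Gibbs' inequality}
\subjclass[2020]{62H05, 60E05}

\begin{document}

\begin{abstract}
Butucea, Delmas, Dutfoy and Fischer determined the $d$-dimensional copula of maximum entropy with a given diagonal section, the value of its entropy, and the condition under which this value is finite. We give a short self-contained proof of their theorem, for every dimension and every diagonal section. Tonelli's theorem shows that the logarithm of their density has the same mean under all absolutely continuous copulas with that diagonal section. The finiteness criterion, the entropy formula, optimality and uniqueness then follow together from Gibbs' inequality.
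\end{abstract}

\maketitle

\section{Introduction}

Let $U=(U_1,\ldots,U_d)$ be a random vector whose coordinates are uniform on $I=[0,1]$. Its distribution function $C$ is called a copula, and the distribution function $\delta(t)=C(t,\ldots,t)$ of its largest coordinate is the diagonal section of $C$; see {\sc Nelsen} \cite{nelsen} for background. By results of {\sc Durante and Jaworski} \cite{dj} and {\sc Jaworski} \cite{jaworski}, $\delta$ comes from an absolutely continuous copula exactly when $\delta(t)<t$ for almost every $t$.

{\sc Butucea, Delmas, Dutfoy and Fischer} \cite{bddf} proved that $\delta$ comes from a copula of finite entropy exactly when $\log(t-\delta(t))$ is integrable. In that case they found the unique copula of maximum entropy and computed its entropy. When $\delta(t)<t$ on $(0,1)$, its density is a product
\begin{equation}\label{eq:product}
c_\delta(x)=b(\max(x))\prod_{i:\,x_i<\max(x)}a(x_i)
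\end{equation}
with explicit factors $a$ and $b$. Their proof obtains the product form of the optimizer from the duality theory of {\sc Borwein, Lewis and Nussbaum} \cite{bln} and a closedness theorem of {\sc R\"uschendorf and Thomsen} \cite{rt}. It then solves for the factors, evaluates the entropy by truncating the cube and estimating the error terms, and reaches general diagonal sections by a decomposition into blocks.

The same authors treated order statistics with given marginals in \cite{bddf2}, again by means of \cite{bln}. For $d=2$ the problem amounts to coupling two given laws under an order constraint. {\sc Arnold, Molchanov and Ziegel} \cite{amz} solve that coupling problem by applying \cite{bddf}. {\sc Di Marino and Louet} \cite[Section 5]{dml} meet it in optimal transport on the line, and obtain the optimizer, its entropy and the finiteness criterion by a self-contained argument, one interval at a time. Theirs is the closest direct treatment that we know of; it concerns two coordinates only.

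Our aim is to prove the full theorem of \cite{bddf} by the classical verification argument, for which we refer to {\sc Csisz\'ar} \cite{csiszar} and {\sc Cover and Thomas} \cite[Section 12.1]{ct}: an admissible density is optimal if its logarithm has the same mean under all admissible laws. The obstacle is that $\log a$ and $\log b$ need not be integrable, even when the entropy is finite, so that \eqref{eq:product} leads to $\infty-\infty$ (see Remark \ref{rem:nonint}). This difficulty is familiar from the Schr\"odinger problem, see {\sc Nutz} \cite[Section 2]{nutz}. Here it can be removed by regrouping. The terms responsible for it add up to a constant multiple of the non-negative quantity
\[
\sum_{i=1}^d\int_{U_i}^{\max(U)}\frac{dt}{t-\delta(t)}.
\]
Since $\P(U_i\le t<\max(U))=t-\delta(t)$, each of these integrals has mean $1$, whichever admissible copula is used. This observation replaces the duality theory, the identification of the factors and the truncation estimates. It applies unchanged when the entropy is infinite and when $\delta$ has fixed points inside $(0,1)$. The theorem and the density are those of \cite{bddf}; our contribution is the proof.

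Section \ref{sec:main} fixes the notation and states the results. In Section \ref{sec:copula} we check that $c_\delta$ is admissible, and in Section \ref{sec:cross} we compute the mean of $\log c_\delta$. The theorem is deduced in Section \ref{sec:theo}. Section \ref{sec:ex} contains two examples.

\section{Main results}\label{sec:main}

Fix $d\ge2$ and put $\theta=(d-1)/d$. We write $|B|$ for the Lebesgue measure of $B\subset I$, and use the conventions $0\log0=0$ and $\e^{-\infty}=0$. Let $\cd$ be the set of diagonal sections of $d$-dimensional copulas. For $\delta\in\cd$, let $\cc^\delta$ be the set of copulas with diagonal section $\delta$, and $\cc_0^\delta$ the set of those which have a density. Maximizing the entropy means minimizing
\[
\ci(C)=\begin{cases}\int_{I^d}c\log c&\text{if $C$ has a density $c$,}\\ +\infty&\text{otherwise.}\end{cases}
\]

Let $\delta\in\cd$. As $\delta(t)=\P(\max(U)\le t)$ with uniform $U_i$, we have $\delta(0)=0$, $\delta(1)=1$, $\delta(t)\le t$ and $0\le\delta(t)-\delta(s)\le d(t-s)$ for $s\le t$. We fix a Borel version of $\delta'$ with values in $[0,d]$, and set
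\[
p=\delta'/d,\qquad h(t)=t-\delta(t),\qquad \Sigma_\delta=\{t\in I;\ h(t)=0\}.
\]
Both $p$ and $h$ take values in $[0,1]$. The open set $I\setminus\Sigma_\delta$ has at most countably many components $I_j=(\alpha_j,\beta_j)$, $j\in J$. Following \cite{bddf}, we define
\begin{align*}
\cj(\delta)&=\int_I|\log h|\ \in[0,+\infty],\\
\cg(\delta)&=\int_I\big(\delta'\log\delta'+(d-\delta')\log(d-\delta')\big)-d\log d-(d-1)\\
&=d\int_I\big(p\log p+(1-p)\log(1-p)\big)-(d-1).
\end{align*}
The last integrand is bounded, so $\cg(\delta)$ is finite.

Suppose that $|\Sigma_\delta|=0$. Almost every $x\in I^d$ then has distinct coordinates, none of them in $\Sigma_\delta$. For such $x$, with $m=\max(x)$, we set
\begin{equation}\label{eq:c}
c_\delta(x)=p(m)\prod_{i:\,x_i<m}\big(1-p(x_i)\big)\;\prod_{i=1}^d\left[h(x_i)^{-\theta}\exp\left(-\theta\int_{x_i}^m\frac{dt}{h(t)}\right)\right].
\end{equation}
For $d=2$ and $\Sigma_\delta=\{0,1\}$, the density is written in this way in \cite{amz}.

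Because $h$ is Lipschitz, $1/h$ is not integrable near any point of $\Sigma_\delta$. Hence $c_\delta$ vanishes outside $\bigcup_jI_j^d$. On $I_j$, let $F$ be the primitive of $\theta/h$ which vanishes at the midpoint. Then, on $I_j^d$, formula \eqref{eq:c} is the product \eqref{eq:product} with
\begin{equation}\label{eq:ab}
a=(1-p)\,h^{-\theta}\e^{F}\qquad\text{and}\qquad b=p\,h^{-\theta}\e^{-(d-1)F}.
\end{equation}

\begin{prop}\label{prop:copula}
Let $\delta\in\cd$ with $|\Sigma_\delta|=0$. Then $c_\delta$ is the density of a symmetric copula $C_\delta\in\cc_0^\delta$.
\end{prop}

The next proposition is the main step.

\begin{prop}\label{prop:cross}
Let $\delta\in\cd$ and let $U$ have distribution function $C\in\cc_0^\delta$. Then $|\Sigma_\delta|=0$, the random variable $\log c_\delta(U)$ is a.s.\ finite with integrable negative part, and
\[
\E[\log c_\delta(U)]=(d-1)\cj(\delta)+\cg(\delta).
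\]
\end{prop}

Together they give the main theorem of \cite{bddf} (Theorem 2.4 of the arXiv version).

\begin{theo}[Butucea, Delmas, Dutfoy and Fischer]\label{theo:main}
Let $\delta\in\cd$.
\begin{itemize}
\item[a)] If $\cj(\delta)=+\infty$, then $\ci(C)=+\infty$ for every $C\in\cc^\delta$.
\item[b)] If $\cj(\delta)<+\infty$, then $\ci$ has exactly one minimizer on $\cc^\delta$. It is the symmetric, absolutely continuous copula $C_\delta$ with density \eqref{eq:c}, and
\[
\ci(C_\delta)=(d-1)\cj(\delta)+\cg(\delta)<+\infty.
\]
\end{itemize}
\end{theo}

\begin{rem}\label{rem:blocks}
When $\Sigma_\delta=\{0,1\}$, formulas \eqref{eq:product} and \eqref{eq:ab} are the definition of $c_\delta$ in \cite{bddf}. In general the density is described there through the rescaled diagonal sections $\delta^j(t)=(\delta(\alpha_j+t\Delta_j)-\alpha_j)/\Delta_j$, where $\Delta_j=\beta_j-\alpha_j$. This change of variable preserves $p$ and $dt/h(t)$, and divides $h$ by $\Delta_j$. So \eqref{eq:c} gives, with $\mathbf 1=(1,\ldots,1)$,
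\[
c_\delta(x)=\Delta_j^{1-d}\,c_{\delta^j}\left(\frac{x-\alpha_j\mathbf 1}{\Delta_j}\right)\qquad\text{for a.e. }x\in I_j^d.
\]
This is formula (8) of the arXiv version of \cite{bddf}, except that the factor printed there is $\Delta_j^{-1}$. The two agree for $d=2$. For $d>2$ the factor must be $\Delta_j^{1-d}$, since the block $I_j^d$ has mass $\Delta_j$.
\end{rem}

\section{Proof of Proposition \ref{prop:copula}}\label{sec:copula}

We construct a random vector with density $c_\delta$ by drawing its maximum first. The function $A$ and the two integrals in \eqref{eq:int} come from \cite[Section 3]{bddf}; we derive them again here.

On $I_j$, the function $A=h^{1/d}\e^F$ is positive and locally Lipschitz, and $b=p/A^{d-1}$. From $h'=1-d\,p$ and $F'=\theta/h$ we get, almost everywhere,
\[
A'=\frac{1-p}{h}\,A=a\qquad\text{and}\qquad\left(\frac hA\right)'=\frac{h'-(1-p)}{A}=-\theta\,\frac{\delta'}{A}.
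\]
Since $F$ is increasing and $h(\alpha_j)=h(\beta_j)=0$, the function $A$ tends to $0$ at $\alpha_j$, and $h/A=h^\theta\e^{-F}$ tends to $0$ at $\beta_j$. Therefore, for $t\in I_j$,
\begin{equation}\label{eq:int}
\int_{\alpha_j}^ta(s)\,ds=A(t)\qquad\text{and}\qquad\theta\int_t^{\beta_j}\frac{A(t)}{A(m)}\,\delta'(m)\,dm=h(t).
\end{equation}

Draw $M$ with density $\delta'$. As $|\Sigma_\delta|=0$, it lies a.s.\ in some $I_j$. Draw an independent index $N$, uniform on $\{1,\ldots,d\}$, and set $V_N=M$. Given $(M,N)$, let the other $d-1$ coordinates of $V$ be independent, with density $a/A(M)$ on $(\alpha_j,M)$. This is a probability density by \eqref{eq:int}.

The vector $V$ is exchangeable and lies in $\bigcup_jI_j^d$, and $\max(V)=M$ has distribution function $\delta$. The density of $V$ at $x\in I_j^d$, with $m=\max(x)$, is
\[
\frac{\delta'(m)}{d}\prod_{i:\,x_i<m}\frac{a(x_i)}{A(m)}=b(m)\prod_{i:\,x_i<m}a(x_i)=c_\delta(x).
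\]

It remains to see that $V_i$ is uniform. For $t\in I_j$, the event $\{V_i\le t<M\}$ requires $N\ne i$, which has probability $\theta$, and $M\in(t,\beta_j)$. Given $N\neq i$ and $M=m\in(t,\beta_j)$, it has probability $A(t)/A(m)$. So the second identity in \eqref{eq:int} says that $\P(V_i\le t<M)=h(t)$. For $t\in\Sigma_\delta$ this equality also holds, both sides being $0$. Hence $\P(V_i\le t)=\delta(t)+h(t)=t$ for all $t\in I$. \qed

\section{Proof of Proposition \ref{prop:cross}}\label{sec:cross}

Put $M=\max(U)$. Since $\{M\le t\}\subset\{U_i\le t\}$, we have
\begin{equation}\label{eq:key}
\P(U_i\le t<M)=h(t)\qquad\text{for }t\in I,\ 1\le i\le d.
\end{equation}
As $U$ has a density, its coordinates are a.s.\ distinct.

We first recover the fact, known from \cite{dj,jaworski}, that $|\Sigma_\delta|=0$. By \eqref{eq:key}, the non-empty open interval $(\min(U),M)$ a.s.\ misses a fixed countable dense subset of $\Sigma_\delta$. It then misses $\Sigma_\delta$, and so lies in some $I_j$. Thus the uniform variable $U_1$ belongs a.s.\ to $\bigcup_j[\alpha_j,\beta_j]$, which gives $|\Sigma_\delta|=0$.

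Formula \eqref{eq:c} now gives $\log c_\delta(U)=X-Y-Z$ a.s., where
\begin{gather*}
X=\theta\sum_{i=1}^d|\log h(U_i)|,\qquad Y=\theta\sum_{i=1}^d\int_{U_i}^M\frac{dt}{h(t)},\\
Z=-\log p(M)-\sum_{i:\,U_i<M}\log\big(1-p(U_i)\big).
\end{gather*}
These three variables are non-negative, and $X$ is a.s.\ finite. Since the $U_i$ are uniform,
\[
\E[X]=(d-1)\cj(\delta).
\]
By Tonelli's theorem and \eqref{eq:key},
\[
\E[Y]=\theta\sum_{i=1}^d\int_I\frac{\P(U_i\le t<M)}{h(t)}\,dt=d-1.
\]
Finally, $M$ has density $\delta'$ and exactly one coordinate equals $M$. So the mean number of the other coordinates which fall in a Borel set $B$ is $d|B|-\int_B\delta'=d\int_B(1-p)$. It follows that
\[
\E[Z]=-d\int_I\big(p\log p+(1-p)\log(1-p)\big)=-\cg(\delta)-(d-1).
\]
In particular $Y+Z$ is integrable, with mean $-\cg(\delta)$. As $X\geq 0$, all the assertions follow. \qed

\begin{rem}\label{rem:nonint}
The factors of \eqref{eq:product} cannot in general be treated separately. Take $d=2$ and $\delta(t)=t-t^2(1-t)$, so that $\cj(\delta)=3$. As $t\to0$ we have $\delta'(t)\to1$, $\log a(t)\sim-1/(2t)$ and $\log b(t)\sim1/(2t)$. Thus $\E[\log a(\min(U))]=-\infty$ and $\E[\log b(M)]=+\infty$ for every $C\in\cc_0^\delta$.
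\end{rem}

\section{Proof of Theorem \ref{theo:main}}\label{sec:theo}

A copula without a density has $\ci(C)=+\infty$, so consider $C\in\cc_0^\delta$, and let $U$ have its density $c$. By Proposition \ref{prop:cross}, $|\Sigma_\delta|=0$ and the ratio $R=c_\delta(U)/c(U)$ is a.s.\ positive and finite. By Proposition \ref{prop:copula}, $\E[R]=\int_{\{c>0\}}c_\delta\le1$.

We have $-\log R\ge1-R$, with equality only at $R=1$. So $-\log R$ has an integrable negative part, and the Kullback--Leibler divergence
\[
D(C\,\|\,C_\delta)=\E[-\log R]
\]
belongs to $[0,+\infty]$. It vanishes if and only if $R=1$ a.s. Since $c$ and $c_\delta$ both have integral $1$, this means $C=C_\delta$. (This is Gibbs' inequality.)

Both terms on the right of $\log c(U)=-\log R+\log c_\delta(U)$ have integrable negative parts, so their expectations can be added. Proposition \ref{prop:cross} yields
\begin{equation}\label{eq:pyth}
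\ci(C)=D(C\,\|\,C_\delta)+(d-1)\cj(\delta)+\cg(\delta)\qquad\text{for every }C\in\cc_0^\delta.
\end{equation}

If $\cj(\delta)=+\infty$, the right-hand side is infinite, which proves a). If $\cj(\delta)<+\infty$, then $h>0$ a.e., so Proposition \ref{prop:copula} provides the symmetric copula $C_\delta\in\cc_0^\delta$. By \eqref{eq:pyth}, $\ci$ takes the finite value $(d-1)\cj(\delta)+\cg(\delta)$ at $C_\delta$, and a strictly larger value at every other element of $\cc^\delta$. This proves b). \qed

\section{Examples}\label{sec:ex}

The construction of Section \ref{sec:copula} uses $A$ only up to a constant factor, so it is enough to solve $A'/A=(1-p)/h$. We illustrate this in arbitrary dimension on two diagonal sections which appear in \cite[Section 7]{bddf} for $d=2$.

\subsection{The smallest diagonal section}
Let $\delta(t)=\max(0,1-d(1-t))$. Then $p$ is the indicator function of $(\theta,1]$ and $h(t)=\min(t,(d-1)(1-t))$, so $A(t)$ is proportional to $\min(t,\theta)$. The copula $C_\delta$ is therefore uniform on the set of points with exactly one coordinate above $\theta$. This set has volume $\theta^{d-1}$, whence $\ci(C_\delta)=-(d-1)\log\theta$. This agrees with Theorem \ref{theo:main}, since $\cj(\delta)=1-\log\theta$ and $\cg(\delta)=-(d-1)$.

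\subsection{Power diagonal sections}
Let $\delta(t)=t^\gamma$ with $1<\gamma\le d$. Then $\cj(\delta)<+\infty$, and $A(t)$ is proportional to
\[
t\,\big(1-t^{\gamma-1}\big)^{-\frac{d-\gamma}{d(\gamma-1)}}.
\]
To sample from $C_\delta$, draw $M$ with distribution function $t^\gamma$ and put it in a uniformly chosen position. Then draw the other coordinates independently, with distribution function $A/A(M)$ on $(0,M)$. For $\gamma=d$ they are uniform on $(0,M)$, and we recover the independence copula.

\end{document}
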